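# Critical Noise Levels for MacKay–Neal Codes over Finite Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that regular MacKay–Neal (MN) codes over GF($q$) saturate Shannon's bound at fixed connectivity, on every memoryless channel with uniform input. This holds at every code rate $K/C$, for all but finitely many triples $(q,K,L)$ with $q,K,L\ge3$, where $K$ and $L$ are the row weights of the two sparse matrices. Thus $K=L=3$ suffices for all large fields, and one fixed connectivity suffices for all non-binary fields. For the $q$-ary symmetric channel we also obtain the magnetization enumerator at and above the critical noise level. Over large fields this enumerator can depend on the noise level, so neither the assumption behind the statistical physics prediction nor the counting inequality behind the binary proof carries over. Our proof averages over the matrix entries while the graph and the noise remain quenched.

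## I. Introduction

Shannon's theorem [1] identifies the highest noise level at which a code of given rate can be decoded reliably. Unstructured random codes reach this level, whereas codes with a sparse description usually stop short of it. Gallager's codes [2], for example, approach it only as their connectivity grows.

The codes of MacKay and Neal [3] differ from Gallager's in that the signal symbols enter the parity checks but are not transmitted. Replica calculations predicted that binary MN codes saturate Shannon's bound at small fixed connectivity [4,6]. Van Mourik, Saad and Kabashima [5] explained this through the magnetization enumerator, the entropy of the noise vectors of given weight that satisfy the checks. Their derivation assumes that the enumerator is independent of the true noise level, which they checked within the replica symmetric theory.

Rigorous results followed in the information theory literature. Hsu and Anastasopoulos [7] and Wainwright and Martinian [8] showed that related binary constructions achieve capacity with sufficiently large finite degrees. Kasai recently proved the prediction for binary MN codes with $K=L=3$ on symmetric channels, under optimal decoding [9] and under belief propagation with spatial coupling [10]. The proof in [9], which is the closest to our work, rests on an inequality for the ensemble-averaged weight enumerator.

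Less is known over larger alphabets. Non-binary Gallager codes approach capacity as their degrees grow [11]. Their replica analysis [12] left MN codes for future work. Lattices built from such codes achieve the Gaussian capacity at constant degree when the field grows with the length [13]. We know of no proof that MN codes saturate the bound over a fixed non-binary field.

Here we give such a proof, with connectivities that are independent of the field, the rate and the channel. The channel need not be symmetric. As in [13], we fix an expanding graph and average over its labels. Exact saturation at fixed $q$ requires two further ingredients: a Hall-type condition involving both graph and noise, and a fractional moment bound on the dual code.

Section II defines the ensemble and Section III the quantity to be bounded. Section IV shows why the binary arguments fail and outlines their replacement. Sections V and VI treat large and small fields. Section VII states the main theorem and its consequences.

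## II. Regular MN codes over GF($q$)

Let $q\ge3$ be a prime power, let $K,L\ge3$ and $C>K$ be integers, and put $R=K/C$. The length $M$ tends to infinity through multiples of $C$, and $N=RM$.

The graph has $M$ checks, $N$ *signal nodes* with $C$ sockets each, and $M$ *code nodes* with $L$ sockets each. Every check has $K$ signal sockets and $L$ code sockets. The two kinds of socket are joined by two independent uniform matchings. Each edge carries an independent, uniform, non-zero label from GF($q$). Adding the labels of parallel edges gives matrices $\mathbf C_s$ and $\mathbf C_n$, and the code is

$$\mathcal C=\{(\vec s,\vec t\,):\mathbf C_s\vec s+\mathbf C_n\vec t=0\},\qquad |\mathcal C|\ge q^N. \tag{1}$$

For invertible $\mathbf C_n$ this is the usual encoding $\vec t=-\mathbf C_n^{-1}\mathbf C_s\vec s$. As in [9], we do not impose invertibility.

A pair is drawn uniformly from $\mathcal C$. The vector $\vec x=\vec t+\vec\tau$ is sent through a memoryless channel, whose output is $\vec y$. The shift $\vec\tau$ is uniform and known to the receiver, as in [11]. It has no effect when the noise is additive. We write $P_e$ for the average probability that maximum likelihood decoding fails to recover the whole pair.

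Let $r\ln q$ be the mutual information between a uniform channel input and its output. Shannon's bound is $R\le r$.

Put $\kappa=1/(q-1)$. Let $\chi(0)=1$ and $\chi(x)=-\kappa$ for $x\neq0$. The *magnetization* of a vector is the average of $\chi$ over its entries. If a fraction $\omega$ of the entries is non-zero, it equals $m=1-(1+\kappa)\omega$. With $h$ the binary entropy in nats, define

$$H_q(\omega)=\frac{h(\omega)+\omega\ln(q-1)}{\ln q},\qquad D(m)=1-H_q(\omega)\ \ge\ \frac{m^2}{2\ln q}. \tag{2}$$

The last step is Pinsker's inequality.

The $q$-ary symmetric channel replaces each symbol, with probability $p\le1-1/q$, by a uniformly chosen different one. Its typical noise magnetization is $m_0(p)=1-(1+\kappa)p$. Shannon's noise level $p_t$ solves $H_q(p_t)=1-R$. For this channel, $\mathcal N(m)$ denotes the number of pairs in $\mathcal C$ whose implied noise $\vec y-\vec\tau-\vec t$ has magnetization at least $m$. Its exponent is the cumulative form of the enumerator of [5].

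"With high probability" (w.h.p.) refers to $M\to\infty$ with all else fixed. Factors $M^{O(1)}$ may depend on the fixed parameters. The letter $c$ denotes positive constants, which are absolute in Section V.

We repeatedly use one elementary fact. A uniform $j$-subset of $n$ sockets may be replaced by independent marks of probability $j/n$, at the cost of a factor $n+1$ in the mean of any non-negative function. This holds because $j$ is the most likely number of marks.

## III. The partially annealed approach

The input $\vec x$ is uniform and independent of the code. For a code node $i$, let $P_i$ be the posterior law of $x_i$ given $y_i$ alone, and put $\mu_i=P_i(x_i)$. These variables are independent and identically distributed. For a signal node $v$ put $\mu_v=1/q$.

Let $\xi=qP_i(x')$, where $x'$ is uniform and independent of $y_i$. Bayes' rule gives

$$\mathbb E f(q\mu_i)=\mathbb E[\xi f(\xi)],\qquad \mathbb E\xi=1,\qquad \mathbb E[\xi\ln\xi]=r\ln q. \tag{3}$$

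In particular, $w_v=(1-\mu_v)/\mu_v$ has mean at most $q-1$ at every node. We write $w(U)=\prod_{v\in U}w_v$. If $r>R$ and $\varepsilon=(r-R)/2$, the law of large numbers gives, w.h.p.,

$$\mathcal B\equiv q^{-M}\prod_v\mu_v^{-1}\le q^{-\varepsilon M}. \tag{4}$$

For a set $U$ of nodes and a set $Z$ of checks, $\partial U$ and $\partial Z$ denote their neighbourhoods. Let $\ell(Z,U)$ count the edges between them, and let $\ell(U)$ count all edges at $U$.

A sum of $d$ independent labels vanishes with probability $\psi_d=[1+(q-1)(-\kappa)^d]/q$. Note that $\psi_1=0$ and that $\psi_d\le\kappa$ for $d\ge1$. Given the graph, a vector with support $U$ therefore belongs to $\mathcal C$ with probability

$$\pi(U)=\prod_{\text{checks }a}\psi_{\ell(a,U)}=q^{-M}\sum_Z(q-1)^{|Z|}(-\kappa)^{\ell(Z,U)}. \tag{5}$$

The product gives the primal bound $\pi(U)\le\kappa^{|\partial U|}$. The sum is the dual, or MacWilliams, expansion.

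An error requires a wrong pair whose likelihood ratio to the true pair is at least one. Summed over all difference vectors with support $U$, these ratios equal $w(U)$. Markov's inequality, applied to the labels only, yields

$$P_e\le\mathbb E\min(1,S),\qquad S=\sum_{U\ne\emptyset}w(U)\pi(U). \tag{6}$$

It remains to show that $S\to0$ in probability. Small supports are removed by the standard stopping set argument [14], which we need with a constant independent of the degrees.

**Lemma 1.** *Let $\delta=\frac12(2e^3)^{-3}$. W.h.p. every non-empty $U$ with $\pi(U)>0$ has $|\partial U|>2\delta M$ and $\ell(U)>4\delta M$.*

*Proof.* Put $j=|U|$ and $k=|\partial U|$. All node degrees are at least three, so $\ell(U)\ge3j$. Since $\psi_1=0$, also $\ell(U)\ge2k$. Hence $\ell(U)\ge j+4k/3$. Counting each kind of edge separately gives $j\le2k$.

All edges of $U$ end in $k$ given checks with probability at most $(k/M)^{\ell(U)}$. The number of choices of the two sets is at most

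$$\binom{2M}{j}\binom Mk\le (M/k)^{j+k}(2ek/j)^je^k\le(M/k)^{j+k}e^{3k}.$$

The failure probability is thus at most $\sum_{1\le k\le2\delta M}2k\,[e^3(k/M)^{1/3}]^k$. The bracket is at most $1/2$, so the sum tends to zero by dominated convergence. ∎

## IV. Qualitative picture

The binary arguments compare the weight enumerator of the code with that of a random code. Over large fields this comparison can fail for every member of the ensemble.

**Proposition 1.** *If $R<L^{1-K}$, there is $c>0$, independent of $q$, such that for large $M$ every code (1) contains at least $q^{cM}$ pairs in which $\vec t$ has weight at most $(1-R-c)M$.*

*Proof.* Put $\theta=(R/L)^{1/K}$, so that $\theta<1/L$. Include each signal node in a set $A$ independently with probability $\theta$. The number of checks whose signal neighbours all lie in $A$ has mean at least $\theta^KM=N/L$ and variance $O(M)$. Hence some $A$ with $|A|\le\theta N+o(M)$ admits a set $Z$ of such checks with $N/L-o(M)\le|Z|\le N/L$.

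Set $\vec s=0$ on $A$. Set $\vec t=0$ on $N+\lfloor(|Z|-|A|)/2\rfloor$ code nodes, chosen to include the at most $N$ code neighbours of $Z$. The checks in $Z$ now hold automatically. The remaining $M-|Z|$ equations have a solution space of dimension at least $(|Z|-|A|)/2$. Any $c<R(1/L-\theta)/2$ will do. ∎

By (2), $p_t\ge1-R-\log_q2$. For large $q$ these codes therefore have exponentially many pairs below the Gilbert–Varshamov distance $p_tM$. The inequality of [9] excludes this for binary codes at every $C$, so it has no analogue over large fields.

The following picture guides the proof that replaces it. In the dual expansion of $S$, the term $Z=\emptyset$ is essentially $\mathcal B$, the random-code value. Relative to it, a set $Z$ gains a factor of about $q$ for each of its checks. It loses a factor of about $\mu_v$ for each adjacent node. The random-code term should thus dominate if every set of checks is adjacent to more uncertainty than it can resolve. This is Hall's condition for a fractional matching.

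For sets $Z$ of intermediate size, a strict form of this condition gives a gain $q^{-\gamma M}$, which outweighs the number of sets. Small sets require the cancellations in (5). Sets containing almost all checks describe the neighbourhood of the true pair, where the primal bound is the right tool.

## V. Large fields

We measure the uncertainty at node $v$ by

$$g_v=1-\frac{(\ln(q\mu_v)-1)_+}{\ln q}\in[0,1].$$

Signal nodes have $g_v=1$. We have $\mu_v\le e\,q^{-g_v}$ and $\kappa\le2/q$. Also $\xi(\ln\xi-1)_+\le\xi\ln\xi-\xi+1$. With (3), these give

$$\mu_v+\kappa\le5q^{-g_v},\qquad \mathbb E(1-g_i)=\frac{\mathbb E[\xi(\ln\xi-1)_+]}{\ln q}\le r. \tag{7}$$

The Hall condition will follow from an inequality known from the union-closed sets problem. For $\alpha,\beta\in[0,1]$,

$$\alpha h(\beta)+\beta h(\alpha)\le(\sqrt5-1)\,h(\alpha\beta). \tag{8}$$

Chase and Lovett [15] derive (8) from its diagonal case, for which Boppana [16] gives an elementary proof.

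**Lemma 2.** *For each $\eta\in(0,\frac12)$ there is $\gamma>0$, depending only on $\eta$, with the following property. If $r\le R+\gamma$, then w.h.p. every $Z$ with $\eta M\le|Z|\le(1-\eta)M$ satisfies*

$$\sum_{v\in\partial Z}g_v\ge|Z|+\gamma M.$$

*Proof.* Take $\gamma<\eta/4$. Call each node $v$ *erased*, independently, with probability $g_v$. By (7), w.h.p. at least $(1-R-2\gamma)M$ code nodes are erased. We can then choose, independently of the graph, a set $V_0$ of all $N$ signal nodes and exactly $M-N$ code nodes, with at most $2\gamma M$ members not erased.

Suppose that some $Z$ violates the claim, and select one as a function of the graph and the $g_v$. By Hoeffding's inequality, except with probability $o(1)$, at most $|Z|+2\gamma M$ nodes of $\partial Z$ are erased. Then $V_0$ contains a set $U$ with

$$\ell(Z,U)=0,\qquad |U|=\lceil M-|Z|-4\gamma M\rceil .$$

We show that w.h.p. no such pair $(Z,U)$ exists.

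Let $z=|Z|/M$, and let $U$ contain $(1-\alpha)N$ signal nodes and $(1-\beta)M$ code nodes. Since $U\subset V_0$, we have $\beta\ge R$. Therefore

$$\alpha\beta\le\beta-R(1-\alpha)=1-|U|/M\le z+4\gamma .$$

The probability that $\ell(Z,U)=0$ is zero unless $\alpha,\beta\ge z$. In that case it equals

$$\frac{\binom{\alpha KM}{zKM}\binom{\beta LM}{zLM}}{\binom{KM}{zKM}\binom{LM}{zLM}}\le M^{O(1)}e^{-3M[I(z,\alpha)+I(z,\beta)]},\qquad I(z,\alpha)=h(z)-\alpha h(z/\alpha).$$

Here we used $K,L\ge3$ and $I\ge0$. Since $|V_0|=M$, the number of pairs with given $z$ is at most $e^{M[h(z)+h(z+4\gamma)]+o(M)}$. It is thus enough that

$$h(z)+h(z+4\gamma)-3I(z,\alpha)-3I(z,\beta)<0 \tag{9}$$

on the compact set where $\eta\le z\le1-\eta$, $z\le\alpha,\beta\le1$ and $\alpha\beta\le z+4\gamma$.

Consider first $\gamma=0$. The function $I$ decreases in its second argument, so we may raise $\alpha$ until $\alpha\beta=z$. By (8), the left side of (9) is then

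$$3[\alpha h(\beta)+\beta h(\alpha)]-4h(z)\le(3\sqrt5-7)\,h(z)<0 .$$

By compactness, (9) persists for small $\gamma$. Neither (9) nor its domain involves $q$, $K$, $C$ or $L$. ∎

For small sets $Z$ we need an occupancy estimate that is uniform in the degrees.

**Lemma 3.** *Let $n$ nodes have $\Lambda$ sockets each. Mark a uniform set of $Jk$ sockets, where $J\ge3$ and $k\ge1$, and let $d_v$ count the marks at $v$. Suppose that $\phi_0=1$ and $0\le\phi_d\le\phi\le\frac12$ for $d\ge1$. With $\sigma=k/n$,*

$$\mathbb E\prod_v\phi_{d_v}\le(\Lambda n+1)\,(c\,\theta)^{3k},\qquad\theta=\phi_1+\sigma+\sqrt{\phi\sigma}.$$

*Proof.* Put $\zeta=J\sigma$ and $\theta'=\max(\phi_1,\zeta,\sqrt{\phi\zeta})\le J\theta$. The mean equals the coefficient of $x^{Jk}$ in $[\sum_d\binom\Lambda d\phi_dx^d]^n$, divided by $\binom{\Lambda n}{Jk}\ge(\Lambda/\zeta)^{Jk}$. Evaluate the polynomial at $x=u/\Lambda$ with $u=\zeta/\theta'\le1$. Since $e^u-1-u\le u^2$, the mean is at most

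$$(\zeta/u)^{Jk}\exp[n(\phi_1u+\phi u^2)]\le(e^2\theta')^{Jk}.$$

If $e^2\theta'\le\frac12$, then $(e^2\theta')^J\le2^{3-J}(e^2J\theta)^3\le(c\theta)^3$, as required.

Otherwise either $\phi_1>1/(2e^2)$ or $\zeta>1/(4e^4)$. In the first case the claim is trivial, because the mean is at most one. In the second case, passing to independent marks bounds the mean by

$$(\Lambda n+1)\left[\tfrac12(1+e^{-\zeta})\right]^n\le(\Lambda n+1)e^{-c'n},$$

with $c'>0$ absolute. Finally, $(c\sigma)^{3\sigma}\ge e^{-3/(ec)}\ge e^{-c'}$ for large $c$. ∎

Write $d_v=\ell(Z,v)$ and define

$$f_v(d)=\mu_v+(1-\mu_v)(-\kappa)^d,\qquad T(Z)=(q-1)^{|Z|}\prod_v|f_v(d_v)| .$$

Note that $f_v(0)=1$ and $|f_v(d)|\le1$. Also $f_v(1)=\kappa(q\mu_v-1)$, which vanishes at signal nodes.

**Lemma 4.** *There is an absolute $z_0>0$ such that, if $q\ge20$ and $r\le2R$, then w.h.p. $\sum_{|Z|\le z_0M}T(Z)\le M^{O(1)}$.*

*Proof.* Fix $|Z|=k\ge1$ with $z=k/M\le1/20$. Following Gallager's device [17], we average a fractional power, here one that depends on the size of $Z$. Put

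$$Q=\min(q,1/z)\ge20,\qquad \rho=\log_qQ\le1,\qquad\bar R=\max(R,z).$$

The two matchings and the noise are independent. Hence $\mathbb E\,T(Z)^\rho$ is at most $Q^k$ times two means of the type in Lemma 3, with $\phi_d=\mathbb E|f_v(d)|^\rho$. For $d\ge1$, (7) gives $|f_v(d)|^\rho\le5Q^{-g_v}$.

*Signal nodes.* Here $\phi_1=0$, $\phi=5/Q$ and $\sigma=z/R$. We use Lemma 3 if $z\le R$, and the trivial bound one otherwise. In both cases the mean is at most $(KM+1)(c\theta_s)^{3k}$, where

$$\theta_s=z/\bar R+\sqrt{z/(\bar RQ)} .$$

*Code nodes.* Convexity gives $Q^{-g}\le1-g+1/Q$, so by (7) we may take $\phi=10R+5/Q$. If $Q=1/z$, this already gives $\phi_1\le15\bar R$.

If $Q=q$, then $\rho=1$ and $\phi_1=\kappa\,\mathbb E[\xi|\xi-1|]$. By Pinsker's inequality, the range $\xi\le e^2$ contributes at most $\kappa e^2\sqrt{2r\ln q}$. For $e^2<\xi\le q$ we have

$$\xi^2\le\frac{q}{\ln q}\,\xi\ln\xi\le\frac{2q}{\ln q}\,\xi(\ln\xi-1),$$

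so by (7) this range contributes at most $3r$. Hence $\phi_1\le c(R+\sqrt{R/q})$.

We use Lemma 3 with $\sigma=z$ if $R\le1/40$, when $\phi\le\frac12$, and the trivial bound otherwise. In all cases the mean is at most $(LM+1)(c\theta_t)^{3k}$, where

$$\theta_t=\bar R+\sqrt{\bar R/Q}.$$

*Combination.* Since $z\le\bar R\le1$ and $z\le1/Q$, multiplying out gives $\theta_s\theta_t\le4\sqrt{z/Q}$. There are at most $(e/z)^k$ sets of size $k$, so

$$\mathbb E\sum_{|Z|=k}T(Z)^\rho\le(KM+1)(LM+1)\left(c\sqrt{z/Q}\right)^k .$$

The last bracket is below one for $z\le z_0$, with $z_0$ absolute. By Markov's inequality, w.h.p. all these sums are at most $M^4$. Now use $\sum T\le(\sum T^\rho)^{1/\rho}$, together with $1/\rho\le\ln q$ and $T(\emptyset)=1$. ∎

From now on, $\eta=\min(z_0,\delta/15)$ and $\gamma$ is given by Lemma 2. Both are absolute constants.

**Proposition 2.** *There is an absolute $q_0$ such that $S\to0$ in probability whenever $q\ge q_0$ and $R<r\le\min(2R,R+\gamma)$.*

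*Proof.* We work on the events of (4) and Lemmas 1, 2 and 4. Let $W=\sum_{|U|\le\delta M}w(U)$. There are at most $4^M$ sets of nodes, so $\mathbb EW\le4^M(q-1)^{\delta M}$.

By Lemma 1 and the primal bound, the sets with $|U|\le\delta M$ contribute at most $\kappa^{2\delta M}W$ to $S$. This quantity has mean at most $(4\kappa^\delta)^M$.

By (5), the rest of $S$ equals $\sum_ZS(Z)$, where

$$S(Z)=q^{-M}(q-1)^{|Z|}\sum_{|U|>\delta M}w(U)(-\kappa)^{\ell(Z,U)} .$$

We split the at most $2^M$ sets $Z$ into three ranges.

(a) *$|Z|<\eta M$.* Extend the sum to all $U$. It then factorizes as $\prod_v\mu_v^{-1}f_v(d_v)$, so

$$|S(Z)|\le\mathcal B\,T(Z)+q^{(\eta-1)M}W .$$

By Lemma 4, the first terms sum to at most $\mathcal B M^{O(1)}$. The sum of the second terms has mean at most $(8q^{\eta+\delta-1})^M$.

(b) *$\eta M\le|Z|\le(1-\eta)M$.* Take absolute values first, and then extend the sum to all $U$. By (7) and Lemma 2,

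$$|S(Z)|\le\mathcal B\,q^{|Z|}\prod_{v\in\partial Z}(\mu_v+\kappa)\le\mathcal B\,25^Mq^{-\gamma M}.$$

The total is at most $\mathcal B\,(50q^{-\gamma})^M$.

(c) *$|Z|>(1-\eta)M$.* Count the edges at the checks outside $Z$. At most $L\eta M/(L-2)$ code nodes and $K\eta M/(C-2)$ signal nodes have $d_v\le2$. Together these are at most $5\eta M$ nodes. Hence

$$\ell(Z,U)\ge3|U|-15\eta M\ge|U|+\delta M\qquad\text{for }|U|>\delta M .$$

Since $\mathbb Ew(U)\le\kappa^{-|U|}$, the sum of these $|S(Z)|$ has mean at most $(8\kappa^\delta)^M$.

For $q$ above an absolute constant, all the brackets raised to the power $M$ are below one. Markov's inequality and (4) complete the proof. ∎

## VI. Small fields – an alternative view

Only finitely many fields remain. For each of them we may average over the graph as well, provided that one of $K$ and $L$ is large. This is in the spirit of the binary calculations in [7–9]. In this section, constants may depend on $q$.

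**Lemma 5.** *Let $M$ checks have $J\ge3$ sockets each. Give a uniform set of $\omega JM$ sockets independent uniform non-zero values, and give the others the value zero. Put $m=1-(1+\kappa)\omega$, and suppose that $\omega,|m|\ge\delta_1>0$. Then the $M$ check sums take any prescribed values with probability at most $M^{O(1)}q^{-M[1-D(m)+c_1]}$, where $c_1>0$ depends only on $q$ and $\delta_1$.*

*Proof.* At the cost of a factor $JM+1$, make the socket values independent, each non-zero with probability $\omega$. Keep the requirement that exactly $\omega JM$ of them are non-zero.

Arrange the sockets in $J$ columns of length $M$. A specified column with a fraction $\omega'$ of non-zero entries has probability

$$q^{-M[1-D(m)]}\lambda^{M(\omega-\omega')},\qquad\lambda=(q-1)(1-\omega)/\omega .$$

The fractions $\omega'$ average to $\omega$, so some column has $\lambda^{\omega-\omega'}\le1$. Fix its index, at the cost of a factor $J$.

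The other columns and the prescribed sums force the entries of this column. The forced entries are independent. Each is a constant minus a sum of $J-1$ socket values. That sum has the law $m^{J-1}\delta_0+(1-m^{J-1})\,\mathrm{Unif}$, and $\chi$ has mean zero under the uniform law. The forced magnetization $m'$ therefore satisfies $|\mathbb Em'|\le|m|^{J-1}\le m^2$.

Since $m\ge-\frac12$, the number $\Delta=|m|-m^2$ is bounded below in terms of $\delta_1$. So is $|\ln\lambda|$. If $|m'-m|\ge\Delta/2$, the factor $\lambda^{M(\omega-\omega')}$ is exponentially small. Otherwise $|m'-\mathbb Em'|\ge\Delta/2$, which by Hoeffding's inequality has probability at most $2e^{-M\Delta^2/8}$. ∎

**Proposition 3.** *For each $q\ge3$ there is $K_0(q)$ such that $S\to0$ in probability whenever $\max(K,L)\ge K_0(q)$ and $r>R$.*

*Proof.* Say that $U$ has type $(a,b)$ if it contains $aN$ signal nodes and $bM$ code nodes. Put $m_a=1-(1+\kappa)a$ and $D_a=D(m_a)$, and likewise for $b$. By Lemma 1, only types with $Ka+Lb\ge4\delta$ matter. There are $O(M^2)$ types, so it suffices to show that the graph average of each contribution is exponentially small.

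The sum of $w$ over the sets of $aN$ signal nodes is at most $q^{N(1-D_a)}$. The sum over the sets of $bM$ code nodes is w.h.p. at most $q^{M(1-R-\varepsilon)}$, by (4). By Markov's inequality it is also w.h.p. at most $M^2q^{M(1-D_b)}$, for all $b$ at once. Thus

$$\sum_{U\text{ of type }(a,b)}w(U)\le M^2q^{M(1-X)},\qquad X=RD_a+\max(\varepsilon,D_b-R). \tag{10}$$

Treating $D_b\le R$ and $D_b>R$ separately shows that $X\ge\max(\varepsilon,D_aD_b)$.

Passing to independent marks in (5) gives

$$\mathbb E\pi(U)\le M^{O(1)}q^{M(Y-1)},\qquad Y=\log_q\!\left[1+(q-1)|m_a|^K|m_b|^L\right]. \tag{11}$$

If $Y\le(1-c)D_aD_b$, then $Y-X\le-c\varepsilon$, and the type is negligible. We verify this in two situations.

(a) Since $\kappa\le\frac12$, we have $|m_a|\le e^{-a/2}$ and $|m_b|\le e^{-b/2}$. Hence $Y\le\log_q[1+(q-1)e^{-2\delta}]<1$. Also $D_aD_b\to1$ as $a,b\to0$. So there is $\delta_1(q)>0$ such that the types with $a,b\le\delta_1$ are negligible. We may assume that $\delta_1\le1/(8q\ln q)$.

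(b) By (2),

$$Y\le4q\ln q\;|m_a|^{K-2}|m_b|^{L-2}D_aD_b .$$

So the types with $|m_a|^{K-2}|m_b|^{L-2}\le\delta_1$ are negligible.

Let $c_1$ be given by Lemma 5. Choose $\delta_2\le\delta_1$ so that $H_q(\omega)\le c_1/2$ for $\omega\le\delta_2$. Choose $K_0$ so that $e^{-\delta_2(K_0-2)/2}\le\delta_1$.

Suppose that $L\ge K_0$. A type not covered by (a) or (b) has $b<\delta_2$, $a>\delta_1$ and $|m_a|>\delta_1$. Condition on the code sockets and apply Lemma 5 to the signal sockets. This gives

$$\mathbb E\pi(U)\le M^{O(1)}q^{-M(1-D_a+c_1)}.$$

The total weight of the type is at most $M^2q^{M[(1-D_a)+(1-D_b)]}$, and $1-D_b\le c_1/2$. The type is therefore negligible.

If instead $K\ge K_0$, exchange the roles of signal and code sockets. The last bound on the total weight is symmetric in $a$ and $b$. ∎

## VII. Critical noise level – results

**Theorem.** *There is an absolute constant $\Gamma$ with the following property. Let $q\ge3$ be a prime power, and let $K,L\ge3$ satisfy $\max(q,K,L)\ge\Gamma$. Then, for every $C>K$ and every memoryless channel with input alphabet $\mathrm{GF}(q)$,*

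$$\lim_{M\to\infty}P_e=\begin{cases}0,&R<r,\\1,&R>r.\end{cases}$$

*Moreover, the actual rate $M^{-1}\log_q|\mathcal C|$ tends to $R$ in probability.*

*Proof.* Let $\Gamma$ be the largest of $q_0$ and the numbers $K_0(q)$ with $3\le q<q_0$.

Suppose that $r>R$. Erasing outputs independently lowers $r$ continuously and cannot lower $P_e$. We may therefore assume that $R<r\le\min(2R,R+\gamma)$. Then (6) gives $P_e\to0$, by Proposition 2 if $q\ge q_0$ and by Proposition 3 otherwise.

Fano's inequality now gives $\mathbb E\log_q|\mathcal C|\le rM+o(M)$ for every $r>R$. With (1), this proves the statement about the rate.

For $R>r$ we use the standard strong converse. For any $\epsilon>0$, decoding is correct with probability at most

$$\Pr\Big[\prod_i(q\mu_i)>q^{N-\epsilon M}\Big]+q^{-\epsilon M},$$

where $i$ runs over the code nodes. This tends to zero when $\epsilon<R-r$. ∎

The theorem also reaches the full capacity of any discrete memoryless channel with $K=L=3$. Following Gallager [17], map a large field onto the input alphabet so that the uniform law approximates the optimal input law. Then choose $C$ so that $3\ln q/C$ lies just below the resulting mutual information.

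On the $q$-ary symmetric channel, the theorem says that the critical noise level is $p_c=p_t$. It also determines the magnetization enumerator from that level upwards. The result is the non-binary form of the expression proposed in Section V of [5].

**Corollary.** *Under the conditions of the theorem, let $p_t\le p\le1-1/q$. If $0\le m<m_0(p_t)$, then*

$$\frac1M\log_q\mathcal N(m)\to R-D(m)\quad\text{in probability}.$$

*If $m>m_0(p_t)$, then $\mathcal N(m)=0$ w.h.p.*

*Proof.* We may take $\vec\tau=0$. Entropies are in units of $\ln q$ and are taken for a given code. At a noise level $p'<p_t$,

$$H(\vec y)=\log_q|\mathcal C|-H(\vec s,\vec t\,|\,\vec y)+MH_q(p').$$

By the theorem and Fano's inequality, the middle term has mean $o(M)$. Adding independent noise cannot reduce $H(\vec y)$. Letting $p'\uparrow p_t$, we find $\mathbb E[M-H(\vec y)]=o(M)$ for every $p\ge p_t$.

Marton's inequality [18] couples any law on GF$(q)^M$ to the uniform law with mean Hamming distance at most $\sqrt{M\mathcal D/2}$, where $\mathcal D$ is the relative entropy in nats. So the received words at any two noise levels in $[p_t,1-1/q]$ can be coupled to differ in $o(M)$ places w.h.p. Since $D$ is continuous, we may prove each bound at a convenient noise level.

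For the upper bound, take $\vec y$ uniform. For $m>0$ the mean of $\mathcal N(m)$ over $\vec y$ is at most $|\mathcal C|q^{-MD(m)}$, while $\mathcal N(0)\le|\mathcal C|$. Markov's inequality and $|\mathcal C|=q^{N+o(M)}$ give both upper bounds.

For the lower bound, take the noise level whose typical magnetization is $m'$, where $m<m'<m_0(p_t)$. The probability $P(\vec y)$ of the received word is at least $q^{-M-\sqrt M}$, except with probability $q^{-\sqrt M}$. A pair with noise magnetization $m'+o(1)$ then has posterior probability

$$\frac{q^{-M[1-D(m')]+o(M)}}{|\mathcal C|\,P(\vec y)}\le q^{-M[R-D(m')]+o(M)} .$$

W.h.p. such pairs carry posterior mass $1-o(1)$, so there are at least $q^{M[R-D(m')]-o(M)}$ of them. Now let $m'\downarrow m$. ∎

At $p=1-1/q$, the corollary shows that a uniform word lies w.h.p. within distance $(p_t+o(1))M$ of the code. These codes therefore also attain the rate-distortion bound.

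The restriction on $p$ cannot be dropped. Take $K=L=3$, $C>27$ and $q$ large. At $p=0$, Proposition 1 gives exponentially many wrong pairs at a magnetization strictly above $m_0(p_t)$. At $p\ge p_t$ there are none. The enumerator thus depends on the noise level, although the code saturates Shannon's bound.

## VIII. Conclusions

We have shown that the saturation of Shannon's bound by MN codes extends from binary symmetric channels to all memoryless channels over non-binary fields. The connectivity needed does not grow with the field or with the accuracy required. Over large fields, saturation results from a matching condition on the quenched graph and noise, and it can occur when the weight enumerator differs from that of a random code.

The constant $\Gamma$ given by the proof is very large, and we have not tried to optimize it. Finitely many triples $(q,K,L)$ with $q,K,L\ge3$ remain undecided, among them $K=L=3$ over the smallest fields. The cases $K=2$ and $L=2$ are not covered. All results concern maximum likelihood decoding. Whether spatial coupling attains the same thresholds efficiently, as it does for binary codes [10], is left open.

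## References

[1] C. E. Shannon, Bell Syst. Tech. J. **27**, 379 (1948).

[2] R. G. Gallager, *Low-Density Parity-Check Codes* (MIT Press, 1963).

[3] D. J. C. MacKay, IEEE Trans. Inf. Theory **45**, 399 (1999).

[4] Y. Kabashima, T. Murayama and D. Saad, Phys. Rev. Lett. **84**, 1355 (2000).

[5] J. van Mourik, D. Saad and Y. Kabashima, *Critical noise levels for LDPC decoding*, arXiv:cond-mat/0203159.

[6] T. Tanaka and D. Saad, *Typical performance of low-density parity-check codes over general symmetric channels*, arXiv:cond-mat/0204554.

[7] C.-H. Hsu and A. Anastasopoulos, IEEE Trans. Inf. Theory **56**, 992 (2010).

[8] M. J. Wainwright and E. Martinian, IEEE Trans. Inf. Theory **55**, 1061 (2009).

[9] K. Kasai, *MacKay–Neal codes achieve capacity under MAP decoding*, arXiv:2610.10277.

[10] K. Kasai, *Spatially coupled MacKay–Neal codes achieve capacity on BMS channels at fixed degrees*, arXiv:2609.15526.

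[11] A. Bennatan and D. Burshtein, IEEE Trans. Inf. Theory **50**, 417 (2004).

[12] K. Nakamura, Y. Kabashima and D. Saad, *Statistical mechanics of low-density parity check error-correcting codes over Galois fields*, arXiv:cond-mat/0010073.

[13] N. di Pietro, G. Zémor and J. J. Boutros, *LDA lattices without dithering achieve capacity on the Gaussian channel*, arXiv:1603.02863.

[14] C. Di, D. Proietti, I. E. Telatar, T. J. Richardson and R. L. Urbanke, IEEE Trans. Inf. Theory **48**, 1570 (2002).

[15] Z. Chase and S. Lovett, *Approximate union closed conjecture*, arXiv:2211.11689, Section 3.

[16] R. B. Boppana, *A useful inequality for the binary entropy function*, arXiv:2301.09664.

[17] R. G. Gallager, *Information Theory and Reliable Communication* (Wiley, 1968).

[18] K. Marton, IEEE Trans. Inf. Theory **32**, 445 (1986).
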